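\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lhat}{\widehat{\lambda}_c}
\newcommand{\cB}{\overline{B}}
\newcommand{\conn}[3]{#1 \leftrightarrow_{#3} #2}
\newcommand{\prg}[1]{\medskip\noindent{\bf #1. }}
\newcommand{\cqfd}{\hspace{\stretch{1}}$\square$}

\begin{document}

\title{A short proof of non-percolation\\ in a multiscale Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Superpose independent copies of a Boolean model, the $n^{\textrm{th}}$ one being shrunk by a factor $\rho^n$.
Gou\'er\'e showed that, under a necessary moment condition on the radii, the union does not percolate when $\rho$ is large
and the initial model is below its threshold for annulus crossings.
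We give a shorter and self-contained proof.
It consists in checking by induction one explicit bound on the crossing probabilities,
which depends neither on $\rho$ nor on the number of copies.
\end{abstract}

\section{Introduction and statement of the main result}

\subsection{The Boolean model}

We work in $\R^d$ with $d \ge 2$.
The open ball, the closed ball and the sphere with center $c$ and radius $r$ are written $B(c,r)$, $\cB(c,r)$ and $S(c,r)$.
The center is omitted when it is the origin, and $v_d$ is the volume of $B(1)$.

Throughout, $\mu$ is a non-zero finite measure on $]0,+\infty[$.
Given a Poisson point process $\xi$ on $\R^d \times ]0,+\infty[$ with intensity $dc\,\mu(ds)$,
the Boolean model driven by $\mu$ is the open set
$$
\Sigma(\mu)=\bigcup_{(c,s)\in\xi} B(c,s).
$$

\subsection{Percolation in the Boolean model}

A random open set $X$ percolates if, with positive probability, the origin lies in an unbounded component of $X$.
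Let $\{\conn{A}{A'}{X}\}$ be the event that some path in $X$ joins $A$ to $A'$, and put
$$
p(r,X)=P\big(\conn{S(r/2)}{S(r)}{X}\big).
$$
An unbounded component containing the origin joins $S(r/2)$ to $S(r)$ for every $r$.
Hence $X$ does not percolate if $p(r,X)$ tends to $0$ as $r\to\infty$.
This leads to two thresholds $\lhat(\mu)\le\lambda_c(\mu)$:
\begin{eqnarray*}
\lambda_c(\mu) & = & \inf\{\lambda>0 : \Sigma(\lambda\mu) \hbox{ percolates}\},\\
\lhat(\mu) & = & \sup\{\lambda>0 : p(r,\Sigma(\lambda\mu))\to 0 \hbox{ as } r\to\infty\}.
\end{eqnarray*}
By monotonicity in $\lambda$, the probability $p(r,\Sigma(\lambda\mu))$ tends to $0$ for every $\lambda<\lhat(\mu)$.
The two thresholds are positive exactly when $\int s^d\mu(ds)$ is finite \cite{Hall,G08,G14},
and they agree when the radii are bounded (see the book \cite{MR}).

\subsection{A multiscale Boolean model}

Take $\lambda>0$, $\rho>1$ and independent copies $\Sigma_0,\Sigma_1,\dots$ of $\Sigma(\lambda\mu)$.
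The multiscale model is
$$
\Sigma^{\rho}(\lambda\mu)=\bigcup_{n\ge 0}\rho^{-n}\Sigma_n,
$$
and we call $\rho^{-n}\Sigma_n$ its $n^{\textrm{th}}$ layer.
The question is whether subcritical layers can percolate together when their scales are far apart.
For balls of constant radius, it was answered by Menshikov, Popov and Vachkovskaia.

\begin{theorem}[\cite{MPV01}] \label{th:MPV}
Let $\lambda<\lambda_c(\delta_1)$. There is no percolation in $\Sigma^{\rho}(\lambda\delta_1)$ once $\rho$ is large enough.
\end{theorem}

In \cite{MPV03} they extended this to unbounded radii, assuming a regularity property of the tail of $\mu$
and a polynomial decay of the connection probabilities.
Gou\'er\'e \cite{G09} showed that, for fixed $\rho$, the multiscale model has a subcritical phase if and only if
\begin{equation}\label{e:moment}
\int_{[1,+\infty[} s^d\ln(s)\,\mu(ds)<\infty.
\end{equation}
He then obtained the following generalization of the results of \cite{MPV01,MPV03}.
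(A variant of the model, in which the layers use disjoint ranges of radii, is studied by Dembin \cite{Dembin}.)

\begin{theorem}[\cite{G14}] \label{th:main}
$ $
\begin{enumerate}
\item Suppose that \eqref{e:moment} holds and let $0<\lambda<\lhat(\mu)$.
One can find $\rho(\lambda)>1$ such that, whenever $\rho\ge\rho(\lambda)$,
$$
p\big(r,\Sigma^{\rho}(\lambda\mu)\big)\to 0 \hbox{ as } r\to\infty.
$$
In particular, $\Sigma^{\rho}(\lambda\mu)$ does not percolate for these values of $\rho$.
\item If \eqref{e:moment} fails, then $\Sigma^{\rho}(\lambda\mu)$ percolates whatever $\lambda>0$ and $\rho>1$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{th:main}.
We obtain the first item in a quantitative form. Set
\begin{equation}\label{e:g}
g(r)=\int_{]0,+\infty[} \min(1,s/r)\, s^d\ln(2+s)\,\mu(ds).
\end{equation}
Under \eqref{e:moment}, the function $g$ is finite and, by dominated convergence, it tends to $0$ at infinity.
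We show that there is a constant $C=C(d,\mu,\lambda)$ such that
\begin{equation}\label{e:rate}
p\big(r,\Sigma^{\rho}(\lambda\mu)\big)\le C g(r) \quad\hbox{for all } r>0 \hbox{ and all } \rho\ge\rho(\lambda).
\end{equation}
The argument relies only on basic properties of Poisson point processes, and on none of the results quoted above.
Subsection \ref{s:ideas} explains what it borrows from earlier proofs and what it avoids.

\section{Proof of Theorem \ref{th:main}}

\subsection{Some notations}

We fix $\lambda>0$ and abbreviate $\Sigma^{\rho}(\lambda\mu)$ to $\Sigma^{\rho}$.
The union of the first $N$ layers is
$$
X_N=\bigcup_{0\le n<N}\rho^{-n}\Sigma_n, \qquad X_0=\emptyset.
$$
The balls of $X_N$, like those of $\Sigma^{\rho}$, form a Poisson point process which is invariant in law under translations of $\R^d$.
We use two events.
\begin{itemize}
\item $L(r)$: some ball of $\Sigma^{\rho}$ with radius larger than $r/12$ meets $\cB(r)$.
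\item $G(A,t,X)$: for some $z\in A$, a path in $X$ joins $z$ to $S(z,2t)$.
\end{itemize}
A path from $S(r/2)$ to $S(r)$ is called a crossing at scale $r$.
We always stop it at its first visit to $S(r)$, so that it lies in $\cB(r)$.

\subsection{Ideas}
\label{s:ideas}

\subsubsection*{Sketch of the proof of the first item of Theorem \ref{th:main}}

We prove directly that $p(r,X_N)\le F(r)$ for all $N$ and all $r\ge a$,
where $a$ is large and $F$ is a multiple of $g$.
Besides tending to $0$, the function $g$ has two useful features.
It controls the probability of $L(r)$, and it cannot decrease quickly:
\begin{equation}\label{e:slow}
0<g(r)\le g(r/12)\le 12\,g(r).
\end{equation}

For $r\in[a,12a]$, we multiply the radii of $\Sigma_0$ by a constant $\theta>1$.
Up to a dilation this only changes the intensity, so the enlarged layer is still unlikely to contain a crossing.
A crossing that it does not contain has a point at some distance from $\Sigma_0$, and near this point it must use the other layers.
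These layers form a copy of $\rho^{-1}X_{N-1}$, so the induction hypothesis makes this as unlikely as we wish when $\rho$ is large.

For $r>12a$, a crossing requires either a large ball or two independent crossings at scale $r/12$.
By \eqref{e:slow}, $F(r/12)^2$ is negligible compared with $F(r)$, so the bound passes from $r/12$ to $r$.

\subsubsection*{Comparison with the earlier proofs}

The geometric ingredients are not new.
Enlarging the coarse balls in order to absorb small fine clusters goes back to \cite{MPV01} (see also \cite{MRS}).
The quadratic inequality \eqref{e:square} below is a form of Proposition 3.1 of \cite{G08}.
Combining the two in an induction on the number of layers is the strategy of \cite{G14},
where the count of large balls and the passage to the limit in $N$ can also be found.
Propagating a prescribed bound through a renormalization inequality is a common device,
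and connection probabilities are compared with the probability of a single large ball in \cite{DRT}.

The simplification lies in three points. Lemma numbers are those of the arXiv version of \cite{G14}.
\begin{itemize}
\item In \cite{G14} the induction only keeps the crossing probability below a constant.
A separate result of uniform decay (Lemma 10 there), based on an auxiliary nonlinear recursion, is applied inside the induction and once more after it.
This ties $\rho$ and $r$ to powers of $10$, and a last argument recovers the other values.
Here the induction hypothesis already contains the decay, and all these steps disappear.
\item In \cite{G14} a constant is added to the radii, and a stochastic domination shows that the model remains subcritical (Lemma 7 there).
We multiply the radii instead, for which scaling is enough.
\item The two covering arguments of \cite{G14} (in Lemmas 8 and 9 there) are replaced by one use of Markov's inequality.
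\end{itemize}

\subsection{Proof of Theorem \ref{th:main}}

We need two first moment computations. The first one serves for both items.

\begin{lemma} \label{l:large}
Let $\kappa,t>0$ and $\rho>1$.
The number of balls $B(c,u)$ of $\Sigma^{\rho}$ with $u>t$ and $\|c\|<\kappa u$ is a Poisson variable with mean
\begin{equation}\label{e:mean}
\lambda v_d\kappa^d\int_{]t,+\infty[}\left\lceil\frac{\ln(s/t)}{\ln\rho}\right\rceil s^d\,\mu(ds).
\end{equation}
Moreover, $P(L(r))\le C_1g(r)$ for all $r\ge 12$ and $\rho\ge 3$, where $C_1=24\cdot 13^d\lambda v_d$.
\end{lemma}

\prg{Proof}
A ball $B(c,s)$ of $\Sigma_n$ is counted, after scaling, if and only if $s>\rho^nt$ and $\|c\|<\kappa s$.
The mean number of such balls is $\lambda v_d\kappa^d\int_{]\rho^nt,+\infty[}s^d\mu(ds)$.
Summing over $n\ge 0$ gives \eqref{e:mean}.

If $u>r/12$ and $B(c,u)$ meets $\cB(r)$, then $\|c\|<13u$.
So $P(L(r))$ is at most \eqref{e:mean} with $\kappa=13$ and $t=r/12\ge 1$.
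For $s>t$ and $\rho\ge 3$, the ceiling is at most $1+\ln s\le 2\ln(2+s)$, and $1\le 12\min(1,s/r)$.
This gives the bound. \cqfd

\begin{lemma} \label{l:markov}
Let $X$ be a stationary random union of open balls, let $t>0$ and let $A\subset\cB(R)$. Then
$$
P\big(G(A,t,X)\big)\le(1+2R/t)^d\,p(t,X).
$$
\end{lemma}

\prg{Proof}
Let $V$ be the volume of the set of points $x\in B(R+t/2)$ such that $\conn{S(x,t/2)}{S(x,t)}{X}$.
By Fubini's theorem and stationarity, $E(V)=v_d(R+t/2)^dp(t,X)$.
A path from $z\in A$ to $S(z,2t)$ starts inside $B(x,t/2)$ and ends outside $B(x,t)$ for every $x\in B(z,t/2)$.
Thus $V\ge v_d(t/2)^d$ on $G(A,t,X)$, and Markov's inequality concludes. \cqfd

\prg{Proof of the first item of Theorem \ref{th:main}}
Fix $\theta>1$ with $\theta^d\lambda<\lhat(\mu)$.
Let $\Sigma_0^+$ be obtained from $\Sigma_0$ by replacing each ball $B(c,s)$ with $B(c,\theta s)$.
Then $\theta^{-1}\Sigma_0^+$ has the law of $\Sigma(\theta^d\lambda\mu)$, so $p(r,\Sigma_0^+)$ tends to $0$.
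Put $\delta=\frac12(12\cdot 25^d)^{-2}$ and fix $a\ge 12$ such that
\begin{equation}\label{e:a}
C_1g(a)\le\delta/2 \quad\hbox{and}\quad p(r,\Sigma_0^+)\le\delta/36 \hbox{ for all } r\ge a.
\end{equation}
Define $F(r)=\delta g(r)/g(a)$. This function is non-increasing and tends to $0$.

Let $\Delta\in[0,+\infty]$ be the distance between $\Sigma_0$ and $\cB(12a)\setminus\Sigma_0^+$.
Since $\int(1+s)^d\mu(ds)$ is finite, almost surely only finitely many balls $B(c,s)$ of $\Sigma_0$ meet $B(12a+1)$.
Each of them is at distance at least $(\theta-1)s$ from the complement of $\Sigma_0^+$,
and the other balls are at distance at least $1$ from $\cB(12a)$.
Hence $\Delta>0$ almost surely.
We can therefore fix $\eta\in\,]0,a/8]$, and then $\rho(\lambda)\ge a/\eta\ge 8$, such that
\begin{equation}\label{e:eta}
P(\Delta\le 2\eta)\le\delta/36 \quad\hbox{and}\quad (1+24a/\eta)^dF\big(\rho(\lambda)\eta\big)\le\delta/36.
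\end{equation}

Let $\rho\ge\rho(\lambda)$. We prove by induction on $N$ that
\begin{equation}\label{e:claim}
p(r,X_N)\le F(r) \quad\hbox{for all } r\ge a.
\end{equation}
This is trivial for $N=0$. Let $N\ge 1$ and assume it for $N-1$.

\medskip\noindent{\it Scales $r\in[a,12a]$.}
Write $X_N=\Sigma_0\cup Z$, where $Z=\bigcup_{1\le n<N}\rho^{-n}\Sigma_n$ has the law of $\rho^{-1}X_{N-1}$.
Suppose that $\Delta>2\eta$ and that some crossing of $X_N$ at scale $r$ has a point $z\notin\Sigma_0^+$.
Then $\cB(z,2\eta)$ does not meet $\Sigma_0$.
One of the two ends of the crossing is at distance at least $r/4\ge 2\eta$ from $z$.
Following the crossing from $z$ towards this end until it reaches $S(z,2\eta)$, we get a path in $Z$.
So $G(\cB(12a),\eta,Z)$ occurs. By Lemma \ref{l:markov} and scaling,
$$
p(r,X_N)\le p(r,\Sigma_0^+)+P(\Delta\le 2\eta)+(1+24a/\eta)^d\,p(\rho\eta,X_{N-1}).
$$
As $\rho\eta\ge a$, the induction hypothesis gives $p(\rho\eta,X_{N-1})\le F(\rho\eta)\le F(\rho(\lambda)\eta)$.
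By \eqref{e:a} and \eqref{e:eta}, each of the three terms is at most $\delta/36$.
With \eqref{e:slow}, this yields $p(r,X_N)\le\delta/12\le F(12a)\le F(r)$.

\medskip\noindent{\it Scales $r>12a$.}
It is enough to show that the bound \eqref{e:claim} at scale $t=r/12$ implies the bound at scale $r$.
Let $Y$ be the union of the balls of $X_N$ with radius at most $t$.
Outside $L(r)$, a crossing of $X_N$ at scale $r$ lies in $Y$.
Following it from each of its ends, we see that both $G(S(6t),t,Y)$ and $G(S(12t),t,Y)$ occur.
A path from $z$ stopped on $S(z,2t)$ only meets balls of $Y$ centered in $B(z,3t)$.
So these two events depend on the balls centered in $\{3t<\|c\|<9t\}$ and in $\{9t<\|c\|<15t\}$ respectively, and they are independent.
By Lemma \ref{l:markov} and $Y\subset X_N$,
\begin{equation}\label{e:square}
p(r,X_N)\le P(L(r))+\big(25^dp(t,X_N)\big)^2.
\end{equation}
By Lemma \ref{l:large} and \eqref{e:a}, $P(L(r))\le C_1g(r)\le F(r)/2$.
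By assumption and \eqref{e:slow}, $p(t,X_N)\le F(t)\le 12F(r)$.
Since $F(r)\le\delta$, we get
$$
p(r,X_N)\le F(r)/2+(12\cdot 25^d)^2\,\delta\,F(r)=F(r).
$$
This proves \eqref{e:claim}.

\medskip
The open sets $X_N$ increase to $\Sigma^{\rho}$ and paths are compact, so every crossing of $\Sigma^{\rho}$ lies in some $X_N$.
Therefore $p(r,\Sigma^{\rho})=\lim_Np(r,X_N)\le F(r)$ for all $r\ge a$, which proves the first item.
As $g(r)\ge g(a)$ for $r<a$, we also obtain \eqref{e:rate} with $C=1/g(a)$. \cqfd

\prg{Proof of the second item of Theorem \ref{th:main}}
Let $\rho>1$ and $R\ge 1$, and apply Lemma \ref{l:large} with $\kappa=1/2$ and $t=2R$.
Every ball counted there contains $B(R)$.
We have $\ln(s/t)\ge\frac12\ln s$ for $s\ge t^2$.
As $\mu$ is finite and \eqref{e:moment} fails, the mean \eqref{e:mean} is infinite.
So $B(R)\subset\Sigma^{\rho}$ almost surely.
Letting $R$ range over the positive integers, we get $\Sigma^{\rho}=\R^d$ almost surely. \cqfd

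\end{document}
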